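# A short proof of real-analytic approximation on Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Wang recently removed the separability hypothesis from Kurzweil's theorem on real-analytic approximation. We give a short proof in which the approximant is one explicit series, normalised by one scalar implicit equation. The same device gives short proofs of Wang's other three main theorems, on spaces with property (K) and on fine $C^1$ approximation.

## 1. Introduction

Throughout, $X$ and $Y$ are real Banach spaces, polynomials are continuous, and *analytic* means real-analytic. A real polynomial $P$ on $X$ is *separating* if $P(0)=0$ and $\inf_{\|x\|=1}|P(x)|>0$. Our main purpose is a short proof of the following result.

**Theorem A** ([W, Theorem 1.1]). *Let $X$ admit a separating polynomial. Let $A\subset X$ be any set, and let $f:A\to Y$ and $\varepsilon:A\to(0,\infty)$ be continuous. Then there are an open set $U\supset A$ and an analytic $g:U\to Y$ with $\|g-f\|<\varepsilon$ on $A$.*

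The other results need three definitions.

- A separable $X$ has *property (K)* if there are an analytic $\Lambda:X\to\mathbb R$ and $\alpha\in\mathbb R$ such that $\{\Lambda<\alpha\}$ is nonempty and bounded, and the radii of convergence of $\Lambda$ are bounded away from $0$.
- A *UFDD* is an unconditional finite-dimensional decomposition, with any index set.
- Put $|u|_1(x)=\|u(x)\|+\|Du(x)\|$. For open $U$, call $f\in C^1(U,Y)$ *approximable* if for every continuous $\varepsilon:U\to(0,\infty)$ some analytic $g:U\to Y$ satisfies $|g-f|_1<\varepsilon$.

**Theorem B** ([W, Theorem 1.2]). *The conclusion of Theorem A holds if $X$ is separable and has property (K).*

**Theorem C** ([W, Theorem 1.3]). *Let $X$ be a complemented subspace of a space with a separating polynomial and a UFDD. Then every $C^1$ map from an open subset of $X$ into any $Y$ is approximable.*

**Theorem D** ([W, Theorem 1.5]). *Let $X$ be separable with a separating polynomial. Let $Y$ have a UFDD and an equivalent norm that is $C^1$ away from $0$. Then every $C^1$ map from an open subset of $X$ into $Y$ is approximable.*

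### Previous results

Kurzweil [K] proved Theorem A for separable $X$ and open $A$. Fry [F] (for $c_0$) and Cepedello Boiso and Hájek [CH] (under property (K)) approximated uniformly continuous maps. Fine $C^1$ approximation by smooth maps goes back to Moulis [M]; see also [HJ1]. On separable spaces with a separating polynomial, Azagra, Fry and Keener obtained Lipschitz analytic approximation of real Lipschitz functions [AFK2]. They also obtained uniform $C^1$ analytic approximation of bounded Lipschitz functions with uniformly continuous derivative [AFK1].

Theorems A–D are due to Wang, and we know of no other proofs. Wang's proof of Theorem A has two long parts. The first is an approximation theory on $\ell_2(\Gamma)$, based on special partitions of unity and Gaussian convolutions in a growing number of variables [W, §3]. The second is a polynomial topological embedding of $X$ into a Hilbert space [W, §4].

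### What is new

Our proof of Theorem A, complete in Section 2, needs neither part. It uses no convolution and no locally finite refinement. We put

$$g(x)=\sum_i c_i\,w_i(x)\,e^{\tau(x)h_i(x)}\,y_i ,$$

where the $y_i$ are values of $f$, each $h_i$ is a polynomial that is positive only inside a small ball, and **$\tau(x)$ is defined by requiring the coefficients to sum to $1$**. Shrinking the constants $c_i$ makes the series converge. It also forces $\tau$ to be large, which makes the error small. So convergence and accuracy do not compete.

The same formula yields a local criterion for approximability (Theorem E). With it, Theorem C follows by a direct induction on its own statement. This removes the type 2 estimates, logarithmic cutoffs and polynomial coordinate families of [W, §5]. No result of [W] is used. We do not reprove its embedding theorem or its applications.

### Borrowed ideas

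Implicit equations are a classical source of analytic norms [FPWZ]. Monomial weights like those in Lemma 3 appear in [W, §3], and recovering a point from its support is familiar from smooth partitions of unity [J]. The cone construction in Section 3 follows [W, §7]. Lemma 6 and the gluing in Section 4 follow [HJ1] and [W]. The map in Lemma 8 is that of Moulis, as adapted in [HJ1] and [W].

### Conventions

Polynomials on $X$ are extended to the complexification $X_{\mathbb C}$. We use the analytic implicit function theorem [D, Theorem 15.3] and the following standard fact.

**(S)** *If the $f_i$ are holomorphic Banach-valued maps on an open subset of a complex Banach space and $\sum_i\|f_i\|$ is locally bounded, then $\sum_i f_i$ is holomorphic and can be differentiated termwise in each direction.*

Indeed, by the Cauchy estimates the finite partial sums are equicontinuous, so they converge uniformly on compact sets.

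Fix a nondecreasing $\beta\in C^\infty(\mathbb R)$ with $\beta=0$ on $(-\infty,\frac12]$ and $\beta=1$ on $[1,\infty)$.

Suppose $P=P_1+\dots+P_m$ is separating, with $P_k$ homogeneous of degree $k$, and put $d=2\cdot m!$. A suitable multiple $Q$ of $\sum_kP_k^{d/k}$ is a $d$-homogeneous polynomial with

$$Q(x)\ge\|x\|^d\qquad(x\in X).$$

We fix such a $Q$ on every space with a separating polynomial.

## 2. Proof of Theorem A

**Lemma 1.** *Let $U$ be open in a Banach space. Let $0<c_i\le1$, and let $w_i\ge0$ and $h_i\le1$ be functions on $U$ with $\sum_iw_i\le\frac12$. Suppose that every $x\in U$ has an index $i$ with $w_i(x)>0$ and $h_i(x)>0$, and that*

$$F(t,x)=\sum_ic_iw_i(x)e^{th_i(x)}\tag{1}$$

*is analytic on $(0,\infty)\times U$. Then the equation $F(\tau(x),x)=1$ defines an analytic function $\tau:U\to(0,\infty)$, and:*

*(a) $\partial_tF(\tau(x),x)\ge 1/(2\tau(x))$;*

*(b) $\tau(x)>s$ whenever $c_i\le e^{-s}$ for all $i$ with $h_i(x)>0$.*

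*Proof.* On $[0,\infty)$ the function $F(\cdot,x)$ is continuous and convex, starts at a value at most $\frac12$, and tends to infinity. So it equals $1$ at exactly one point $\tau(x)$, and exceeds $1$ afterwards. Convexity gives (a), and the implicit function theorem then shows that $\tau$ is analytic. In (b) we may assume $s>0$, and then $F(s,x)\le\sum_iw_i(x)<1$. ∎

For the rest of this section $X$ has a separating polynomial. If $X$ is separable, constant weights $w_i$ suffice. In general we build the weights from a classical linear fact, essentially [JTZ, Lemma 2]. We recall its proof.

**Lemma 2.** *$X$ is reflexive, and there is an injective bounded linear map $T:X\to\ell_p(\Gamma)$ for some set $\Gamma$ and some even integer $p$.*

*Proof.* The nonzero function $1-\beta\circ Q$ has bounded support and uniformly continuous derivative. Hence $X$ is superreflexive [Su]. By Pisier's theorem [P], there are $p\ge2$, $c>0$ and an equivalent norm with

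$$2\big\|\tfrac{x+y}2\big\|^p+c\|x-y\|^p\le\|x\|^p+\|y\|^p.$$

If $P$ is a contractive projection, then $\|Px\|\le\|(x+Px)/2\|$, so $c\|x-Px\|^p\le\|x\|^p-\|Px\|^p$.

We show by induction on $\kappa=\operatorname{dens}E$ that every closed subspace $E$ has a contractive linear injection into some $\ell_p(\Gamma)$. This is clear for separable $E$. Otherwise $E$ has a projectional resolution of the identity [AL]. This consists of contractive projections $(P_\alpha)_{\alpha\le\kappa}$ such that $P_0=0$, $P_\kappa=\mathrm{Id}$, $P_\alpha P_\gamma=P_{\min(\alpha,\gamma)}$, each map $\alpha\mapsto P_\alpha x$ is continuous, and $\operatorname{dens}P_\alpha E<\kappa$ for $\alpha<\kappa$.

The projections $R_\alpha=P_{\alpha+1}-P_\alpha$ separate points, and

$$c\sum_\alpha\|R_\alpha x\|^p\le\sum_\alpha\big(\|P_{\alpha+1}x\|^p-\|P_\alpha x\|^p\big)\le\|x\|^p.$$

Take the injections $T_\alpha$ of $R_\alpha E$ given by induction, and put $Tx=c^{1/p}(T_\alpha R_\alpha x)_\alpha$. This completes the induction. Finally, increase $p$ to an even integer. ∎

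**Lemma 3.** *There are open balls $B_i=B(x_i,r_i)$ with $r_i\le1$, and entire functions $w_i$ on $X_{\mathbb C}$, such that, with $h_i(x)=1-3Q\big((x-x_i)/r_i\big)$:*

*(a) $w_i\ge0$ and $\sum_iw_i\le\frac12$ on $X$, and $\sum_i|w_i|$ is bounded on bounded subsets of $X_{\mathbb C}$;*

*(b) for every $x\in X$ and every neighbourhood $V$ of $x$, some $i$ satisfies $B_i\subset V$, $w_i(x)>0$ and $h_i(x)>0$.*

*Proof.* For every finitely supported rational $y\in\ell_p(\Gamma)$ and all integers $m,k\ge1$, choose, if there is one, a vector $e=e(y,m,k)\in X$ with $\|e\|\le m$ and $\|Te-y\|<1/k$. For finite $S\subset\Gamma$, let $D_S$ be the rational span of the chosen vectors with $\operatorname{supp}y\subset S$. It is countable. We claim that every $x\in X$ satisfies

$$x\in\overline{\bigcup\{D_S:S\subset\operatorname{supp}Tx,\ S\text{ finite}\}}.\tag{2}$$

Take $m\ge\|x\|$ and finitely supported rational $y_k$ with $\operatorname{supp}y_k\subset\operatorname{supp}Tx$ and $\|Tx-y_k\|<1/k$. The vectors $e_k=e(y_k,m,k)$ exist, since $x$ is a candidate. They are bounded, and $Te_k\to Tx$. By reflexivity a subsequence converges weakly, and its limit is $x$ because $T$ is injective. So $x$ lies in the closed span of the $e_k$, which proves (2).

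Put $q_\gamma(z)=((Tz)_\gamma)^p$. The indices are the triples $i=(S,n,k)$ with $S\subset\Gamma$ finite and $n,k\ge1$. Let $x_i$ be the $n$th term of a sequence enumerating $D_S$, let $r_i=1/k$, and let

$$w_i=2^{-n-k-1}\exp\Big(-\sum_{\gamma\in\Gamma} q_\gamma\Big)\prod_{\gamma\in S}q_\gamma .$$

Here $\sum_\gamma q_\gamma$ is a polynomial. Part (a) follows from

$$\sum_S\prod_{\gamma\in S}|q_\gamma(z)|=\prod_\gamma\big(1+|q_\gamma(z)|\big)\le\exp\|Tz\|_p^p .$$

For (b), choose $k$ with $B(x,2/k)\subset V$. By (2), choose $S\subset\operatorname{supp}Tx$ and $n$ with $x_i$ so close to $x$ that $h_i(x)>0$. Then $w_i(x)>0$ and $x\in B_i\subset V$. ∎

Put $L_i=((1+\|x_i\|)/r_i)^d\ge1$. With $C$ depending only on $Q$, we have

$$h_i\le1\text{ on }X,\qquad h_i\le-2\text{ on }X\setminus B_i,\qquad |h_i|_1(z)\le CL_i(1+\|z\|)^d\text{ on }X_{\mathbb C}.\tag{3}$$

**Proof of Theorem A.** Let $v=\log\big((1+\|f\|)/\varepsilon\big)$ on $A$. For each $a\in A$ choose an open set $V_a\ni a$ in $X$ and a number $M_a\ge\|f(a)\|$ such that

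$$\|f(a)-f(x)\|<\varepsilon(x)/2\quad\text{and}\quad v(x)\le M_a\qquad(x\in V_a\cap A).$$

Let $U=\bigcup_aV_a$. Keep only those $i$ for which $B_i$ lies in some $V_{a(i)}$, and put

$$y_i=f(a(i)),\qquad N_i=\max(L_i,M_{a(i)}),\qquad c_i=e^{-N_i^2}.$$

Define $F$ by (1), and let $G(t,x)=\sum_ic_iw_i(x)e^{th_i(x)}y_i$.

On a bounded subset of $\mathbb C\times X_{\mathbb C}$, (3) gives $|th_i(z)|\le C'N_i$ with $C'$ independent of $i$. Since $(1+N)e^{C'N-N^2}$ is bounded for $N\ge1$, Lemma 3(a) and (S) show that $F$ and $G$ are entire. By Lemma 3(b), Lemma 1 applies on $U$. Hence

$$g(x)=G(\tau(x),x)$$

is analytic on $U$.

Fix $x\in A$. If $h_i(x)>0$, then $x\in B_i\subset V_{a(i)}$, so $c_i\le e^{-v(x)}$. Thus $\tau(x)>v(x)$ by Lemma 1(b). The nonnegative numbers $\varphi_i=c_iw_i(x)e^{\tau(x)h_i(x)}$ sum to $1$, and $g(x)=\sum_i\varphi_iy_i$. If $x\notin B_i$, then $\varphi_i\le c_iw_i(x)e^{-\tau(x)}$ by (3). Since $c_i\|y_i\|\le1$,

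$$\begin{aligned}\|g(x)-f(x)\|&\le\sum_{i:\,x\in B_i}\varphi_i\|y_i-f(x)\|+\sum_{i:\,x\notin B_i}\varphi_i\|y_i-f(x)\|\\&\le\tfrac12\varepsilon(x)+\tfrac12e^{-\tau(x)}\big(1+\|f(x)\|\big)<\varepsilon(x).\qquad∎\end{aligned}\tag{4}$$

## 3. Proof of Theorem B

Under (K) we cannot use balls of arbitrarily small radius, because rescaling shrinks the radii of convergence. We therefore work with unit balls in $Z=\mathbb R\oplus_\infty X$ and move far out along the rays $s\mapsto(s,sx)$. If $s>2$ and $\|(s',y')-(s,sx)\|<2$, then

$$s'>s-2\quad\text{and}\quad\|y'/s'-x\|\le\frac{2(1+\|x\|)}{s-2}.\tag{5}$$

Choose $x_0$ and $M$ with $x_0\in\{\Lambda<\alpha\}\subset B(x_0,M)$, and set

$$q(s,y)=s^2+\Big(\frac{\Lambda(x_0+My)-\Lambda(x_0)}{\alpha-\Lambda(x_0)}\Big)^2.$$

Then $q\ge0$, $q(0)=0$, and $q\ge1$ outside the open unit ball of $Z$. Complexification multiplies the norm of an $n$-homogeneous polynomial by at most $C^n$, with $C$ absolute. So there is $R>0$ such that, about every point of $Z$, the function $q$ has a bounded holomorphic extension to the complex ball of radius $R$. The bound may depend on the point.

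**Lemma 4.** *For any map $H:Z\to Y$ there is an analytic $\tilde H:Z\to Y$ such that, for all $z=(s,y)$,*

$$\|\tilde H(z)-H(z)\|\le\sup_{\|z'-z\|<1}\|H(z')-H(z)\|+e^{-s}\big(1+\|H(z)\|\big).$$

*Proof.* Let $(z_n)_{n\ge1}$ be dense in $Z$. Put $h_n=1-3q(\cdot-z_n)$, $w_n=2^{-n-1}$ and $y_n=H(z_n)$. Choose $0<c_n\le e^{-1-\|z_n\|}$ so small that

$$c_n(1+\|y_n\|)\,|e^{th_n}|\le1$$

for $|t|\le n$ on the complex $R$-balls about $z_1,\dots,z_n$.

By (S), the series $F$ and $G=\sum_n c_nw_ne^{th_n}y_n$ are analytic on $\mathbb R\times Z$. If $h_n(s,y)>0$, then $s<1+\|z_n\|$. So Lemma 1 gives an analytic $\tau$ with $\tau(s,y)>s$. Put $\tilde H(z)=G(\tau(z),z)$, and split the sum as in (4) according to whether $\|z-z_n\|<1$. ∎

**Lemma 5.** *Let $U=\bigcup_aV_a$ with each $V_a\subset X$ open, and let $M_a>0$. There is an analytic $\sigma:U\to(0,\infty)$ such that every $x\in U$ satisfies $x\in V_a$ and $\sigma(x)>M_a$ for some $a$.*

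*Proof.* Let $\Omega=\bigcup_a\{(s,sx):x\in V_a,\ s>M_a\}$. Apply Lemma 4 to the indicator function $H$ of $\{z:B(z,1)\subset\Omega\}$, and put $E(s,y)=\tilde H(s,y)^2+e^{-2s}>0$. Outside $\Omega$ we have $E\le2e^{-2s}$. For $x\in U$, (5) shows that $E(s,sx)\to1$ as $s\to\infty$. So we can define $\sigma(x)$ by

$$\int_0^{\sigma(x)}E(s,sx)\,ds=1 .$$

The function $(t,x)\mapsto t\int_0^1E(\theta t,\theta tx)\,d\theta$ is analytic, because $E$ extends holomorphically to a neighbourhood of $Z$ in $Z_{\mathbb C}$ [HJ2, Chapter 1] and $[0,1]$ is compact. Its $t$-derivative is $E(t,tx)>0$. Hence $\sigma$ is analytic.

Since $\int_0^{\sigma(x)}2e^{-2s}\,ds<1$, we must have $(s,sx)\in\Omega$ for some $s\in(0,\sigma(x))$. This is the assertion. ∎

**Proof of Theorem B.** Assume $A\neq\emptyset$. For $s>0$, choose $x'\in A$ with $\|x'-y/s\|<\operatorname{dist}(y/s,A)+1/s$, and put $H(s,y)=f(x')$. Put $H=0$ for $s\le0$.

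For $a\in A$, we have $H(s,y)\to f(a)$ as $s\to\infty$ and $y/s\to a$. By (5) and Lemma 4, $\tilde H(s,sx)\to f(a)$ as $s\to\infty$ and $x\to a$. Hence there are an open $V_a\ni a$ and $M_a>0$ such that

$$\|\tilde H(s,sx)-f(x)\|<\varepsilon(x)\qquad(x\in V_a\cap A,\ s>M_a).$$

Take $\sigma$ from Lemma 5, and put $g(x)=\tilde H(\sigma(x),\sigma(x)x)$. ∎

## 4. A local criterion for $C^1$ approximation

In this section $X$ has a separating polynomial and $U\subset X$ is open. We use two locally defined classes of maps.

The class $\mathcal S$ consists of the real functions that are locally of the form $b\circ\mathbf p$, where $\mathbf p:X\to\mathbb R^m$ is a polynomial and $b\in C_c^\infty(\mathbb R^m)$. A smooth function of finitely many members of $\mathcal S$ is in $\mathcal S$. The functions $w_i$ and $h_i$ of Lemma 3 are in $\mathcal S$.

The class $\mathcal P$ consists of the $C^1$ maps $u$, between open subsets of Banach spaces, such that every point has a bounded neighbourhood on which $|u-P_n|_1\to0$ uniformly for some polynomials $P_n$. It contains all analytic maps, by Taylor expansion. It contains all $C^1$ maps with finite-dimensional domain, by the $C^1$ Weierstrass theorem. It is closed under composition: approximate the outer map first, then use that a polynomial and its derivative are Lipschitz on bounded sets. Consequently $\mathcal P$ contains $\mathcal S$ and is closed under sums and bounded bilinear operations.

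**Theorem E.** *Let $f\in C^1(U,Y)$. Suppose that for every $x_0\in U$ and $\eta>0$ there is an open neighbourhood $V\subset U$ of $x_0$ with the following property: for every $\delta>0$, some $u:V\to Y$ in $\mathcal P$ satisfies*

$$\|u-f\|\le\delta\quad\text{and}\quad\|Du-Df\|\le\eta\quad\text{on }V.$$

*Then $f$ is approximable.*

Since analytic maps belong to $\mathcal P$, it is enough that the maps $u$ be approximable. In particular, **approximability is a local property**.

**Lemma 6.** *Every open cover of $U$ has a subordinate locally finite partition of unity $(\psi_j)$ in $\mathcal S$, together with numbers $\delta_j\in(0,1]$, such that $\sum_j\delta_j\|D\psi_j\|\le1$ on $U$.*

*Proof.* Keep those $i$ for which $B_i$ lies in a member of the cover. Let $a_i=\lambda_iw_i\,\beta(1+h_i)$, with $\lambda_i\in(0,1]$ so small that $a_i$ is $1$-Lipschitz. Then $\operatorname{supp}a_i\subset B_i$ and $\sum_ia_i\le\frac12$. At each point of $U$ some $a_i$ is positive.

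Fix $n\ge1$. If $\beta(na_i)$ is nonzero somewhere on $B(x,\frac1{4n})$, then $a_i(x)>\frac1{4n}$. This holds for at most $2n$ indices. Thus $W_n=\sum_i\beta(na_i)$ is in $\mathcal S$ and has bounded derivative. Also $0=W_0\le W_1\le\cdots$, and near each point of $U$ we have $W_n\ge1$ for all large $n$. So the functions

$$\psi_{n,i}=\beta(na_i)\,\frac{\beta(W_n)-\beta(W_{n-1})}{W_n},$$

taken to be $0$ where $W_n<\frac12$, form a subordinate locally finite partition of unity on $U$. Each sum $\sum_i\|D\psi_{n,i}\|$ is bounded by a constant $K_n$. Put $\delta_{n,i}=2^{-n}/(1+K_n)$. ∎

**Lemma 7.** *A locally finite sum $u=\sum_j\psi_jP_j$ on $U$, with $\psi_j\in\mathcal S$ and polynomials $P_j:X\to Y$, is approximable.*

*Proof.* We repeat the proof of Theorem A, replacing the constants $y_i$ by local approximants that improve as $t\to\infty$. Let $v:U\to\mathbb R$ be a continuous function, to be chosen at the end.

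*Local approximants.* Each $a\in U$ has a bounded open neighbourhood $V_a\subset U$ on which $v$ is bounded and $u$ is a finite sum $\sum_k(b_k\circ\mathbf p)P_k$, with $b_k\in C_c^\infty(\mathbb R^m)$. For $b\in C_c^\infty(\mathbb R^m)$ put

$$\begin{aligned}b^t(y)&=\pi^{-m/2}\int_{\mathbb R^m} b(y+e^{-3t}\xi)\,e^{-|\xi|^2}d\xi\\&=\pi^{-m/2}e^{3mt}\int_{\mathbb R^m} b(\xi)\exp\Big(-e^{6t}\sum_l(y_l-\xi_l)^2\Big)d\xi .\end{aligned}$$

By the first formula, $b^t-b$ and its first derivatives in $(t,y)$ are $O(e^{-3t})$, uniformly for $t\ge0$ and $y\in\mathbb R^m$. The second formula is entire in $(t,y)$.

So $u_a(t,z)=\sum_kb_k^t(\mathbf p(z))P_k(z)$ is entire, and the two formulas give a number $M_a\ge\sup_{V_a}v$ such that, for all $N\ge M_a$,

$$\begin{aligned}\|u_a(t,z)\|&\le\exp(e^{NR})&&(R\ge1,\ \ |t|\le R,\ \ \|z\|\le R),\\|u_a|_1(t,x)&\le N(1+\|x\|)^N&&(t\ge0,\ x\in X),\\|u_a-u|_1(t,x)&\le Ne^{-3t}&&(t\ge0,\ x\in V_a).\end{aligned}\tag{6}$$

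In the first line $t$ and $z$ are complex. Derivatives are taken in both variables.

*The series.* Keep those $i$ for which $B_i$ lies in some $V_{a(i)}$. Put $N_i=\max(L_i,M_{a(i)})$ and $c_i=\exp(-e^{N_i^2})\le e^{-N_i^2}$. Define $F$ by (1), and let

$$G(t,x)=\sum_ic_iw_i(x)e^{th_i(x)}u_{a(i)}(t,x).$$

By (3), the first line of (6), and (S), both $F$ and $G$ are entire. As before, Lemma 1 gives an analytic $\tau>v$ on $U$. Put $g(x)=G(\tau(x),x)$.

*The error.* For $t\ge0$ and $x\in U$, write $\Phi\lesssim\Psi$ if $\Phi\le K(x)\Psi$ for a continuous positive function $K$ that depends only on $u$ and the data of Lemma 3. In particular, $K$ does not depend on $v$, $V_a$, $M_a$, $i$ or $t$.

By (3), $|e^{th_i}|_1\lesssim N_i(1+t)e^{th_i}$. Use $h_i\le1$ and the third line of (6) on $B_i$. Use $h_i\le-2$ and the second line outside $B_i$. Since $\sup_{N\ge1}N^2(1+\|x\|)^Ne^{-N^2}\lesssim1$, we obtain

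$$c_i\,|e^{th_i}|_1\lesssim(1+t)e^t,\qquad c_i\,\big|e^{th_i}(u_{a(i)}-u)\big|_1\lesssim(1+t)e^{-2t}.$$

Cauchy's formula and Lemma 3(a) give $\sum_i|Dw_i(x)\xi|\lesssim1$, uniformly for $\|\xi\|\le1$. Multiplying by $w_i$, summing, and differentiating termwise in each direction, we get

$$|F|_1\lesssim(1+t)e^t,\qquad|G-Fu|_1\lesssim(1+t)e^{-2t}.$$

Lemma 1(a) now gives $\|D\tau\|=\|D_xF\|/\partial_tF\lesssim(1+\tau)^2e^{\tau}$. Since $(g-u)(x)=(G-Fu)(\tau(x),x)$, the chain rule yields

$$|g-u|_1\lesssim(1+\tau)^3e^{-\tau}\lesssim e^{-\tau/2}.$$

Thus $|g-u|_1<Ke^{-v/2}$ with $K$ independent of $v$. Take $v=2\log(K/\varepsilon)$. ∎

**Proof of Theorem E.** Let $\varepsilon:U\to(0,\infty)$ be continuous. Cover $U$ by sets $V$ as in the hypothesis, each for a number $\eta$ with $\eta\le\varepsilon$ on $V$. Take $\psi_j$ and $\delta_j$ from Lemma 6. Let $V_j\supset\operatorname{supp}\psi_j$ be a member of the cover, with associated number $\eta_j$.

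Choose $u_j\in\mathcal P$ on $V_j$ with $\|u_j-f\|\le\delta_j\eta_j$ and $\|Du_j-Df\|\le\eta_j$. Then $u=\sum_j\psi_ju_j$ is in $\mathcal P$, and

$$|u-f|_1\le\sum_j\psi_j\,|u_j-f|_1+\sum_j\|D\psi_j\|\,\|u_j-f\|\le3\varepsilon.$$

Repeat this construction with $u$ in place of $f$. Since $u\in\mathcal P$, the local approximants can now be polynomials. The result is within $6\varepsilon$ of $f$, and it is approximable by Lemma 7. ∎

## 5. Proofs of Theorems C and D

Approximability is unaffected by equivalent renormings. Let $Z$ have a UFDD $(E_\gamma)_{\gamma<\kappa}$, indexed by an infinite cardinal $\kappa$. After the usual renorming (see [LT, §§1.c, 1.g]), the multiplication $a\cdot z=\sum_\gamma a_\gamma z_\gamma$ satisfies

$$\|a\cdot z\|\le\|a\|_\infty\|z\|\qquad(a\in\ell_\infty(\kappa)).$$

For $\alpha<\kappa$, let $Z_\alpha$ be the closed span of the blocks $E_\gamma$ with $\gamma<\alpha$, and let $T_\alpha z=\sum_{\gamma\ge\alpha}z_\gamma$. Then $\|T_\alpha z\|$ decreases to $0$.

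**Lemma 8.** *Suppose that either (i) $Z$ has a separating polynomial, or (ii) $\kappa=\omega$ and $Z$ has an equivalent norm that is $C^1$ away from $0$. Then there is $C$ such that, for every $r>0$, some $\Theta\in C^1(Z,Z)$ satisfies*

$$\|\Theta(z)-z\|\le r,\qquad\|D\Theta(z)\|\le C,$$

*and maps a neighbourhood of each point into some $Z_\alpha$ with $\alpha<\kappa$. In case (i), $\Theta\in\mathcal P$.*

*Proof.* Let $\nu$ be $Q^{1/d}$ in case (i), and a suitable multiple of the smooth norm in case (ii). For some $L$ we have $\|z\|\le\nu(z)\le L\|z\|$, and $\|D\nu\|\le L$ away from $0$. Put

$$a(z)=\big(\beta(\nu(T_\gamma z)/r)\big)_{\gamma<\kappa},\qquad\Theta(z)=a(z)\cdot z.$$

The open sets $\{z:L\|T_\alpha z\|<r/2\}$ cover $Z$. On such a set $a_\gamma=0$ for all $\gamma\ge\alpha$, so $\Theta$ takes values in $Z_\alpha$. In case (ii) this also shows that $a:Z\to\ell_\infty$ is $C^1$.

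In case (i), $a_\gamma(z)=\theta(Q(T_\gamma z))$ for a single $\theta\in C^\infty(\mathbb R)$. Choose real polynomials $\theta_n$ converging to $\theta$ in $C^1$ on compact intervals. The maps $z\mapsto(\theta_n(Q(T_\gamma z)))_\gamma$ are polynomials into $\ell_\infty(\kappa)$. They and their derivatives converge uniformly on bounded sets. Hence $a\in\mathcal P$, and so $\Theta\in\mathcal P$.

Fix $z$, and let $\alpha$ be the least index with $\nu(T_\alpha z)<r$. For $\gamma<\alpha$ we have $a_\gamma(z)=1$ and $Da_\gamma(z)=0$. Therefore

$$z-\Theta(z)=(1-a(z))\cdot T_\alpha z,\qquad D\Theta(z)\xi=a(z)\cdot\xi+(Da(z)\xi)\cdot T_\alpha z.$$

Since $\|T_\alpha z\|<r$ and $\|Da\|\le L\|\beta'\|_\infty/r$, the estimates follow with $C=1+L\|\beta'\|_\infty$. ∎

We use the following notation when checking the hypothesis of Theorem E. Given $f\in C^1(U,Y)$, $x_0\in U$ and $\eta>0$, write $f=\ell+\rho$, where $\ell$ is the linear map $Df(x_0)$. Choose $s>0$ such that $V'=B(x_0,2s)\subset U$ and $\|D\rho\|\le\eta$ on $V'$. Put $V=B(x_0,s)$. A derivative error bounded by a fixed multiple of $\eta$ is sufficient.

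**Proof of Theorem C.** If $X$ is the range of a bounded projection $\Pi$, we may approximate $f\circ\Pi$ on $\Pi^{-1}(U)$ within $\varepsilon\circ\Pi$ and restrict to $U$. So assume that $X$ itself has a separating polynomial and a UFDD with $\kappa$ blocks. We use induction on the cardinal $\kappa$.

If $\kappa$ is finite, then $f\in\mathcal P$ and Theorem E applies.

If $\kappa$ is infinite, take $\Theta$ from Lemma 8(i) with $r<s$, and put $u=\ell+\rho\circ\Theta$ on $V$. Then

$$\|u-f\|\le\eta r,\qquad\|Du-Df\|\le(C+1)\eta.$$

By Theorem E it remains to show that $\rho\circ\Theta$ is locally approximable.

Each point of $V$ has an open neighbourhood $W\subset V$ with $\Theta(W)\subset X_\alpha\cap V'$ for some $\alpha<\kappa$. The complemented subspace $X_\alpha$ has a separating polynomial and fewer than $\kappa$ blocks. By induction there are analytic maps $g_n$ on $X_\alpha\cap V'$ that converge to the restriction of $\rho$, uniformly in $|\cdot|_1$. The maps $g_n\circ\Theta$ belong to $\mathcal P$ on $W$. Since $D\Theta$ is bounded, they converge to $\rho\circ\Theta$ uniformly in $|\cdot|_1$. By Theorem E, $\rho\circ\Theta$ is approximable on $W$. ∎

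For Theorem D we need Lipschitz approximation of real functions. We could quote [AFK2], but a direct argument is short.

**Lemma 9.** *Let $X$ be separable with a separating polynomial. There is $C$ such that, for every open ball $V$, all $\eta,\delta>0$ and every $\eta$-Lipschitz $\rho:V\to\mathbb R$, some $u\in\mathcal S$ satisfies $|u-\rho|\le\delta$ and $\|Du\|\le C\eta$ on $V$.*

*Proof.* By rescaling the domain and range, assume $\eta=1$ and $\delta=7$. The function $q=(1+Q)^{1/d}\in\mathcal S$ satisfies $q(0)=1$, $q(x)\ge\|x\|$, and $\|Dq\|\le L$ for some $L$. Define a smooth minimum by $m(a,b)=a-\int_0^{a-b}\beta$. Then

$$\min(a,b)\le m(a,b)\le\min(a,b+1),$$

and the two partial derivatives of $m$ are nonnegative with sum $1$.

Let $(z_n)_{n\ge1}$ be dense in $V$, and let $q_n=q(\cdot-z_n)$. Put

$$A_1=q_1,\quad A_n=m(A_{n-1},q_n),\qquad g_1=\rho(z_1)+q_1,\quad g_n=m(g_{n-1},\rho(z_n)+q_n).$$

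Both sequences are nonincreasing, lie in $\mathcal S$, and have derivatives bounded by $L$. Since $\rho\le\rho(z_k)+q_k\le\rho+2q_k$, we have

$$\min_{k\le n}q_k\le A_n\le1+\min_{k\le n}q_k,\qquad\rho\le g_n\le\rho+2A_n+1.$$

Let $\chi_0=1$ and $\chi_n=\beta(A_n-2)$. This sequence is nonincreasing. Since $\inf_kq_k=1$ on $V$, it vanishes near any given point for all large $n$. Hence

$$u=g_1+\sum_{n\ge1}\chi_n(g_{n+1}-g_n)$$

belongs to $\mathcal S$.

Fix $x\in V$, and let $k$ be the least index with $A_k(x)<3$. For $n<k$ we have $\chi_n(x)=1$ and $D\chi_n(x)=0$. So, at $x$, we have $\rho\le u\le g_k\le\rho+7$ and

$$Du=\sum_{n\ge1}(\chi_{n-1}-\chi_n)Dg_n+\sum_{n\ge k}(g_{n+1}-g_n)D\chi_n .$$

The first sum is a convex combination. In the second, $\sum_{n\ge k}|g_{n+1}-g_n|\le7$. Thus $\|Du\|\le L+7L\|\beta'\|_\infty$. ∎

**Proof of Theorem D.** For $Y=\mathbb R$, apply Lemma 9 to $\rho$ on $V$ and add $\ell$. This verifies the hypothesis of Theorem E. The case $\dim Y<\infty$ follows coordinatewise.

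In general, $f(U)$ is separable, so it lies in the closed span of countably many blocks. This subspace inherits the hypotheses, so we may assume that the UFDD of $Y$ is indexed by $\omega$. Take $\Theta:Y\to Y$ from Lemma 8(ii), and put $u=\ell+\Theta\circ\rho$ on $V$. Then

$$\|u-f\|\le r,\qquad\|Du-Df\|\le(C+1)\eta.$$

The $C^1$ map $\Theta\circ\rho$ locally takes values in a finite-dimensional subspace. It is therefore locally approximable, and hence approximable. Theorem E completes the proof. ∎
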